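# Blame the largest factor: a short constructive proof of the deviator theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $n$ players reach a target with probability greater than $1-\varepsilon$ when they follow prescribed strategies. Alon, Gunby, He, Shmaya and Solan proved that an observer can identify a single deviator who causes the target to be missed, with error at most $2\sqrt{(n-1)\varepsilon}$. Their proof is nonconstructive and uses the minimax theorem. We give a half-page proof, with an explicit rule and half the error: write the conditional probability of failure as a product of one factor per player, and blame the player with the largest factor. A variant of similar length gives error less than $\sqrt{2\varepsilon}$ for any number of players.

## 1. The problem and the results

There are $n\ge2$ players; the case $n=1$ is trivial. Player $k$ has a finite action set $A_k$, and $A=\prod_k A_k$. In each period the players act simultaneously, knowing all earlier periods. A *strategy* of player $k$ is a map $\sigma_k:A^{<\mathbb N}\to\Delta(A_k)$. A strategy profile $\sigma$ induces a probability measure $\mathbf P_\sigma$ on the space $A^{\mathbb N}$ of *plays*, which carries the product topology.

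A *goal* $(\sigma^*,D)$ consists of a prescribed profile $\sigma^*$ and a Borel target set $D\subseteq A^{\mathbb N}$. Call player $k$ *honest* if she uses $\sigma_k^*$. The goal is *$\delta$-testable* if there is a Borel *blame function* $f:D^c\to\{1,\dots,n\}$ such that

$$
\mathbf P_{\sigma_i,\sigma^*_{-i}}\bigl(D^c\cap\{f\ne i\}\bigr)\le\delta
\qquad\text{for every player } i \text{ and every strategy }\sigma_i .
$$

### Previous results

The main theorem of Alon, Gunby, He, Shmaya and Solan [1] is:

> If $\mathbf P_{\sigma^*}(D)>1-\varepsilon$, then $(\sigma^*,D)$ is $2\sqrt{(n-1)\varepsilon}$-testable.

They deduce that the goal is $0$-testable when $\mathbf P_{\sigma^*}(D)=1$. They also remark that the factor $2$ can be dropped if the blame may be randomized, and that $\sqrt{n-1}$ can be replaced by $\lceil\log_2 n\rceil$. Flesch and Solan [4, 5] use the theorem to construct equilibria. I know of no earlier proof other than the one in [1].

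That proof sets up a zero-sum game between an adversary and a statistician. It finds a good reply to each *known* mixed deviation, using likelihood ratios and two applications of Cauchy–Schwarz. It then truncates the game, applies the minimax theorem to each truncation, rounds the resulting randomized rules, and extracts a limit by a diagonal argument.

### What is new

We give a direct proof of the following statement, which contains the theorem of [1].

**Theorem 1.** *If $\mathbf P_{\sigma^*}(D)>1-\varepsilon$, then $(\sigma^*,D)$ is $\sqrt{(n-1)\varepsilon}$-testable.*

The proof, in Section 2, writes down one deterministic rule and checks it against all deviations at once. It needs no auxiliary game, minimax theorem, truncation, rounding or diagonal argument.

Section 3 changes the bookkeeping and obtains a bound that does not grow with the number of players.

**Theorem 2.** *If $\mathbf P_{\sigma^*}(D)>1-\varepsilon$, then $(\sigma^*,D)$ is $\sqrt{2(1-1/n)\varepsilon}$-testable.*

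This is optimal for $n=2$ and within a factor $\sqrt2$ of optimal for every $n$. Section 4 gives the explicit blame functions for random walks asked for in [1, Section 5]. Neither Section 3 nor Section 4 is needed for Theorem 1.

### Tools and credit

The proofs of Theorems 1 and 2 use only two textbook facts.

* **Outer regularity.** For a Borel probability measure on a metric space, the measure of a Borel set is the infimum of the measures of the open sets containing it.
* **Ville's inequality** [7]. If $(M_t)$ is a nonnegative martingale with constant initial value $M_0$, and $c>0$, then $\mathbf P(M_t\ge c\text{ for some }t)\le M_0/c$. This is Markov's inequality for the martingale stopped on reaching $c$.

The passage to an open set and the idea of blaming a largest likelihood ratio come from [1]. Splitting a martingale into a product of factors for odd and even moves is a known device in algorithmic randomness. See the decomposition of computable semimeasures in Bauwens [2], and Muchnik [6] for the limits of such splittings.

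## 2. Proof of Theorem 1

**The probability of failure.** List the actions of each period one at a time, in the order $1,\dots,n$, and call each action a *move*. From now on $t$ counts moves, and $\mathcal F_t$ is generated by the first $t$ moves. Actions within a period are independent given the earlier periods, so an honest player's move has its prescribed distribution given all earlier moves.

Choose an open set $U\supseteq D^c$ with $\eta:=\varepsilon-\mathbf P_{\sigma^*}(U)>0$, and put

$$
p_t=\eta+\bigl(\text{the probability of } U \text{ if everyone follows }\sigma^*\text{ after the first } t \text{ moves}\bigr).
$$

Since $\sigma^*$ prescribes play after every history, $p_t$ is defined for every sequence of $t$ moves, even one of probability zero. It has three properties.

* **(a)** $p_0=\varepsilon$, and $p_t>0$ always.
* **(b)** If move $t$ is made by an honest player, then $\mathbf E[p_t\mid\mathcal F_{t-1}]=p_{t-1}$. This is the law of total probability.
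* **(c)** On every play in $D^c$, the time $T=\min\{t:p_t\ge1\}$ is finite. Indeed, $U$ is open, so it contains all continuations of some prefix of the play.

**The rule.** Let $W^k_t$ be the product of the ratios $p_s/p_{s-1}$ over the moves $s\le t$ made by player $k$. Then

$$
W^1_t\,W^2_t\cdots W^n_t=p_t/\varepsilon. \tag{1}
$$

*Blame the player $k$ with the largest $W^k_T$*, breaking ties by least index. This function is locally constant on $D^c$, hence Borel.

**The error.** Let player $i$ use any strategy, and let the others be honest. Put

$$
X_t=\frac1{n-1}\sum_{k\ne i}W^k_t,\qquad Y_t=\prod_{k\ne i}W^k_t .
$$

A move by $i$ changes neither quantity. A move by $k\ne i$ changes only $W^k$, and by (b) multiplies it by a factor of conditional mean $1$. So $X$ and $Y$ are positive martingales starting at $1$.

If a player $j\ne i$ is blamed, then $(n-1)X_T\ge W^j_T\ge W^i_T$. By (1), $W^i_TY_T\ge1/\varepsilon$. Hence

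$$
\frac{X_T+Y_T}{2}\ \ge\ \sqrt{X_TY_T}\ \ge\ \frac1{\sqrt{(n-1)\varepsilon}} .
$$

By Ville's inequality for $(X+Y)/2$, this has probability at most $\sqrt{(n-1)\varepsilon}$. $\qquad\blacksquare$

The zero-error statement follows as in [1].

**Corollary.** *If $\mathbf P_{\sigma^*}(D)=1$, then $(\sigma^*,D)$ is $0$-testable.*

*Proof.* Let $f_m$ be the rule above for $\varepsilon=4^{-m}$. Let $f$ blame the least player who is blamed by infinitely many $f_m$. If $f\ne i$ on a play, then $f_m\ne i$ on it for infinitely many $m$. The errors of the $f_m$ are summable, so by Borel–Cantelli this has probability zero when all players other than $i$ are honest. $\qquad\blacksquare$

**Why minimax is not needed.** The likelihood ratios in [1] depend on the adversary's strategy, and the minimax theorem serves to remove that dependence. Our $W^k$ is also a likelihood ratio: it compares $\sigma^*_k$ with the move-by-move strategy obtained by reweighting each move by $p_t/p_{t-1}$ (a Doob transform). That strategy is fixed in advance, so there is no dependence to remove.

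## 3. Proof of Theorem 2

Keep $p_t$ and $T$ from Section 2. We now represent $p_t$ as a sum of pairwise products. For real *scores* $x_1,\dots,x_n$, put

$$
Q=\sum_{j<k}x_jx_k,\qquad y_i=\sum_{k\ne i}x_k .
$$

Adding $d$ to $x_k$ adds $dy_k$ to $Q$, leaves $y_k$ unchanged, and adds $d$ to every other $y_i$. Also, for $i\ne j$, expanding $y_iy_j=(x_j+r)(x_i+r)$ with $r=\sum_{k\ne i,j}x_k$ gives

$$
y_iy_j-Q=\frac12\Bigl(r^2+\sum_{k\ne i,j}x_k^2\Bigr)\ge0. \tag{2}
$$

**The rule.** Start every score at $\sqrt{\varepsilon/\binom n2}$. Then $Q=p_0$, and every $y_i$ equals $\delta:=\sqrt{2(1-1/n)\varepsilon}$. When player $k$ makes move $t$, add

$$
\frac{p_t-p_{t-1}}{y_k}
$$

to her score. *At time $T$, blame the player with the largest score*, breaking ties by least index.

Scores may become negative, but by induction $Q=p_t$ and all the $y_i$ are positive after each move $t$. Indeed, the update by player $k$ changes $Q$ from $p_{t-1}$ to $p_t$ and leaves $y_k>0$ unchanged. For $i\ne k$, (2) then gives $y_iy_k\ge p_t>0$, so $y_i>0$. Thus the rule is well defined, and it is Borel as before.

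**The error.** Let all players other than $i$ be honest. A move by $i$ does not change $y_i$. By (b), any other move changes $y_i$ by an amount of conditional mean zero. So $y_i$ is a positive martingale starting at $\delta$.

If $j\ne i$ is blamed, then at time $T$ we have $x_j\ge x_i$, that is, $y_i\ge y_j$. By (2),

$$
y_i^2\ge y_iy_j\ge p_T\ge1 .
$$

By Ville's inequality, $y_i$ reaches $1$ with probability at most $\delta$. $\qquad\blacksquare$

**Sharpness.** We use the example of [1, Section 3.1]. Let $0<\varepsilon\le1$ and $0<\mu<\sqrt\varepsilon$. In the first period, players 1 and 2 should each play $1$ with probability $\mu$ and $0$ otherwise. All other prescribed actions are $0$. The target is missed exactly when both play $1$ in the first period, which has probability $\mu^2<\varepsilon$.

Consider the play with these two ones and zeros elsewhere. Any blame function leaves one of the two players unblamed on it. If that player deviates by opening with $1$, the error is at least $\mu$. So no general bound below $\sqrt\varepsilon$ holds for any $n\ge2$.

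**Countable action sets.** It is remarked in [1] that the theorem also holds for countable action sets. Both proofs above apply to that case without change.

## 4. Explicit rules for random walks

Alice and Bob make the odd and even steps, respectively, of a walk $S_0=0,S_1,\dots,S_N$ on $\mathbb Z^d$. Each step should go to a uniformly random neighbour. The target is a return to the origin within $N$ steps. In [1, Section 5] the authors note that errors $O(N^{-1/4})$ for $d=1$ and $O((\log N)^{-1/2})$ for $d=2$ are attainable, and they ask for explicit rules.

Let $u_m(v)>0$ be the probability that simple random walk from $v$ avoids the origin at times $1,\dots,m$. Thus

$$
u_0\equiv1,\qquad u_m(v)=\frac1{2d}\sum_{w\sim v,\ w\ne0}u_{m-1}(w). \tag{3}
$$

**Proposition.** *If the walk has not returned by time $N$, blame Alice when*

$$
\prod_{\substack{1\le t\le N\\ t\text{ odd}}}\frac{u_{N-t}(S_t)}{u_{N-t+1}(S_{t-1})}\ \ge\ u_N(0)^{-1/2},
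$$

*and blame Bob otherwise. This rule has error at most $\sqrt{u_N(0)}$.*

*Proof.* Put $r_t=u_{N-t}(S_t)/u_{N-t+1}(S_{t-1})$ before the first return, $r_t=0$ at the first return, and $r_t=1$ afterwards. By (3), $r_t$ has conditional mean $1$ when step $t$ is made by an honest player. So the product of an honest player's ratios has mean $1$.

If there is no return, the two players' products multiply to $1/u_N(0)$. The blamed player's product is therefore at least $u_N(0)^{-1/2}$. Markov's inequality finishes the proof. $\qquad\blacksquare$

It is classical that $u_N(0)=\Theta(N^{-1/2})$ for $d=1$, and $u_N(0)=\Theta(1/\log N)$ for $d=2$ by [3]. So the rule attains both requested bounds. For fixed $d$, recursion (3) evaluates it in $O(N^{d+1})$ arithmetic operations.
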